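\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\title[A short proof of the dissociation limit]{A short proof of the dissociation limit in Density Functional Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider density functionals
$$F_\eps(\rho)=\eps T(\rho)+bC(\rho)-U(\rho)$$
describing electrons in the field of finitely many fixed nuclei. Bouchitt\'e, Buttazzo, Champion and De Pascale showed that $\eps F_\eps$ $\Gamma$-converges, as $\eps\to0$, to a sum of one-nucleus energies. We give a short proof of their theorem, including the existence of recovery sequences with prescribed mass.

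The lower bound needs no a priori estimate, because a cut-off amounts to a change of the parameter $\eps$, whose effect on one nucleus is given exactly by scaling. The upper bound is obtained from one convex combination.

The argument uses no lower semicontinuity and requires a weaker localization hypothesis. The weaker hypothesis holds for the von Weizs\"acker energy, while the original one does not.
\end{abstract}

\maketitle

\textbf{Keywords:} Density functional theory, $\Gamma$-convergence, dissociation, scaling, convexity

\textbf{2020 Mathematics Subject Classification:} 49J45, 82M30, 35Q40

\section{Introduction}\label{s:intro}

When the nuclei of a molecule are pulled apart, its energy is expected to split into a sum of atomic energies. In Density Functional Theory the electrons are described by a nonnegative measure $\rho$ on $\R^3$, and after a change of scale the question concerns the limit $\eps\to0$ of
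$$F_\eps(\rho)=\eps T(\rho)+bC(\rho)-U(\rho),$$
where $b>0$ is fixed. The three terms are as follows.

\medskip\noindent
$\bullet$\ The {\it kinetic energy} $T$ scales like the inverse square of a length. The model cases are the Thomas-Fermi energy $\int\rho^{5/3}dx$ and the von Weizs\"acker energy $\int|\nabla\rho|^2/\rho\,dx$.

\medskip\noindent
$\bullet$\ The {\it correlation term} $C$ scales like the inverse of a length. Examples are $\int\rho^{4/3}dx$ and the Coulomb self-energy of $\rho$.

\medskip\noindent
$\bullet$\ The {\it potential term} is generated by charges $Z_1,\dots,Z_M>0$ at distinct points $X_1,\dots,X_M$:
$$U(\rho)=\int V\,d\rho,\qquad V=\sum_{i=1}^MV_i,\qquad V_i(x)=\frac{Z_i}{|x-X_i|}.$$

\medskip
The $\Gamma$-limit of $G_\eps=\eps F_\eps$ was computed by Bouchitt\'e, Buttazzo, Champion and De Pascale, in \cite{bbcd21} for two strictly correlated electrons and in \cite[Theorem 3.1]{bbcd25} for a general class of $T$ and $C$. It is a sum over the nuclei, the $i$-th term depending only on $Z_i$ and $\rho(\{X_i\})$. For dissociation in the Kohn-Sham model see \cite{bg}, and for other $\Gamma$-limits in which mass concentrates at points see \cite{mp}.

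Our purpose is to simplify the proof of \cite[Theorem 3.1]{bbcd25}. The only earlier proof we know is the one in \cite[Section 6]{bbcd25}. We keep its natural outline: cut off near the nuclei for the lower bound, and concentrate compactly supported profiles for the upper bound. Two observations remove the auxiliary steps.

The first concerns the lower bound. In \cite{bbcd25} the cut-off error is controlled by first proving that $\eps^2T(\rho_\eps)$ is bounded along sequences of bounded energy. Here we do not estimate this error. We absorb it by replacing $\eps$ with $\eps/\lambda$, where $\lambda>1$. The minimal energy of one nucleus is exactly proportional to $1/\eps$, so the replacement only multiplies the lower bound by $\lambda$.

The second concerns the mass that is not bound to a nucleus. In \cite{bbcd25} it is kept disjoint from the atomic profiles. This takes two constructions: each profile is completed to the right mass by a dilute bump placed far away, and $\rho$ is approximated by measures with the same atoms at the nuclei and a smooth remainder supported away from them. Here all the unbound mass is inserted at once by a convex combination, and overlaps are harmless.

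Both devices have antecedents. Spending a small fraction of the kinetic energy on error terms is customary in semiclassical estimates, see for instance \cite{lieb}. The convex combination is the one behind the fact that a closed convex function bounded above on a ray is nonincreasing in that direction \cite[Theorem 8.6]{rock}. Moreover, the convexity and nonpositivity of the upper $\Gamma$-limit were already noted in \cite[Section 3]{bbcd21}. No result of these works is used in the proof.

The note is organized as follows.
\begin{itemize}
\item[-]Section \ref{s:hypo} lists the hypotheses and compares them with those of \cite{bbcd25}.
\item[-]Section \ref{s:main} contains the statement.
\item[-]Section \ref{s:one} gives the three facts we need about one nucleus.
\item[-]Section \ref{s:proof} proves the two $\Gamma$-convergence inequalities.
\end{itemize}

\section{Assumptions on the energy terms}\label{s:hypo}

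Let $\M_+$ be the cone of finite nonnegative Borel measures on $\R^3$. We write $\|\rho\|=\rho(\R^3)$, and $\weak$ for weak* convergence in duality with $C_0(\R^3)$. The image of $\rho$ under $x\mapsto x/s$ is $\rho_{\#s}$, and $U_0(\rho)=\int|x|^{-1}d\rho$.

Throughout, $T,C:\M_+\to[0,+\infty]$ are {\it convex, translation invariant, and finite on nonnegative densities in $C_c^\infty(\R^3)$}. In \cite{bbcd25} they are also weak* lower semicontinuous and $T$ is an integral functional; we need neither property. The labels below are those of \cite{bbcd25}.

\subsection{Hypotheses on the kinetic energy}
\begin{itemize}
\item[(T0)]$T(\rho_{\#s})=s^2T(\rho)$ for all $s>0$.
\item[(T1)]$T(\mu+\nu)=T(\mu)+T(\nu)$ if $\spt\mu\cap\spt\nu=\emptyset$.
\item[(T2)]There are smooth functions $0\le\theta_n\le1$, equal to $1$ on $B(0,n)$ and to $0$ outside $B(0,n+1)$, such that $T(\theta_n\rho)\to T(\rho)$ for all $\rho$.
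\item[(T3)]$U_0(\rho)\le K_U(T(\rho)+1)^q\|\rho\|^p$ for all $\rho$, with constants $K_U>0$, $0<q<1$ and $0<p\le1$.
\end{itemize}
Our (T3) is only the case $\Omega=\R^3$ of the hypothesis in \cite{bbcd25}. By translation invariance it shows that $U(\rho)$ is finite when $T(\rho)$ is. All the energies below are set equal to $+\infty$ when $T(\rho)=+\infty$. They are then convex functionals with values in $\R\cup\{+\infty\}$.

The localization hypothesis of \cite{bbcd25} is the following.
\begin{itemize}
\item[(T4)]For each $\delta>0$ there is a smooth $0\le\theta_\delta\le1$, equal to $1$ on $\bigcup_iB(X_i,\delta)$ and to $0$ outside $\bigcup_iB(X_i,2\delta)$, such that for all $\rho$
$$T(\theta_\delta\rho)\le T(\rho)+K_T(T(\rho)+1)^r\omega(\delta),$$
where $K_T$ and $r\in[0,1]$ are constants and $\omega(\delta)\to0$ as $\delta\to0$.\footnote{In \cite{bbcd25} this is required for $\rho\in L^1$, outside of which the integral functional $T$ is infinite. Even if $T$ is allowed to be finite on singular measures, the inequality extends to them under the assumptions of \cite{bbcd25}: apply it to mollifications of $\rho$, which do not increase $T$ by Jensen's inequality, and use lower semicontinuity.}
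\end{itemize}
We replace it by a weaker one.
\begin{itemize}
\item[(T4$'$)]Given $\lambda>1$ and $\delta,m>0$, there are a constant $K\ge0$ and a continuous $0\le\theta\le1$, equal to $1$ near each $X_i$ and to $0$ outside $\bigcup_i\overline B(X_i,\delta)$, such that
$$T(\theta\rho)\le\lambda T(\rho)+K\qquad\text{whenever }\|\rho\|\le m.$$
\end{itemize}
Since $(T+1)^r\le T+1$, (T4) implies (T4$'$): take $K=\lambda-1$ and $\theta=\theta_{\delta'}$, with $2\delta'\le\delta$ and $K_T\,\omega(\delta')\le\lambda-1$.

\subsection{Localization for gradient energies}\label{s:W}
This subsection explains why the weakening is useful; it plays no part in the proof. The gradient energies of \cite{bbcd25} are, for $5/4\le\beta\le2$,
$$W_\beta(\rho)=\int\rho^{(5-4\beta)/3}|\nabla\rho|^\beta dx=\gamma^\beta\int|\nabla u|^\beta dx,\qquad\rho=u^\gamma,\quad\gamma=\frac{3\beta}{5-\beta}.$$

\begin{rema}
{\it The von Weizs\"acker energy $W_2$ does not satisfy} (T4). For $a<c$, the least Dirichlet integral of a function equal to $1$ on $B(X_1,a)$ and to $0$ outside $B(X_1,c)$ is $4\pi(1/a-1/c)^{-1}$. Let $v$ be the minimizer for $a=\delta$ and $c=4\delta$, with $\delta$ small, and let $\rho=\delta^{-3}v^2$. Then $\sqrt{\theta_\delta}\,v$ is a competitor for $a=\delta$ and $c=2\delta$, so that
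$$W_2(\rho)=\frac{64\pi}{3\delta^2},\qquad W_2(\theta_\delta\rho)\ge\frac{32\pi}{\delta^2}=\frac32W_2(\rho).$$
This contradicts (T4) as $\delta\to0$. (In the verification of (T4) in \cite[Lemma 2.3]{bbcd25}, the constant $K_0$ depends on $\delta$.)
\end{rema}

\begin{rema}
{\it Every $W_\beta$ satisfies} (T4$'$). Take $\theta=\chi^2$, with $\chi$ a smooth cut-off function as in (T4$'$). As $\gamma\le2$, the function $\theta^{1/\gamma}$ is Lipschitz. We have $\|u\|_{L^\gamma}^\gamma\le m$ and $\gamma\le\beta<3\beta/(3-\beta)$, so the H\"older and Sobolev inequalities give $\|u\|_{L^\beta}\le c\|\nabla u\|_{L^\beta}^a$ with $0\le a<1$. Hence
$$\|\nabla(\theta^{1/\gamma}u)\|_{L^\beta}\le\|\nabla u\|_{L^\beta}+c'\|\nabla u\|_{L^\beta}^a,$$
where $c'$ depends only on $\beta$, $m$ and $\chi$. It remains to note that $(x+c'x^a)^\beta-\lambda x^\beta$ is bounded above for $x\ge0$. The same $\theta$ serves for all $\beta$ and for the Thomas-Fermi energy, hence for their positive combinations.
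\end{rema}

\subsection{Hypotheses on the correlation term}
\begin{itemize}
\item[(C0)]$C(\rho_{\#s})=sC(\rho)$ for all $s>0$.
\item[(C1)]$C(\mu)\le C(\nu)$ if $\mu\le\nu$.
\end{itemize}
Finally, if the supports of $\mu$ and $\nu$ are at distance at least $R>0$, then\footnote{It is equivalent to require this at distance exactly $R$: by (C0) the constant $K_C(1)/R$ is then admissible.}
\begin{itemize}
\item[(C2)]$C(\mu+\nu)\ge C(\mu)+C(\nu)-K_C(R)\|\mu\|\|\nu\|$,
\item[(C3)]$C(\mu+\nu)\le C(\mu)+C(\nu)+K_C(R)\|\mu\|\|\nu\|$,
\end{itemize}
with a finite constant $K_C(R)$. Note that finiteness and scaling force $T(0)=C(0)=0$.

\section{Statement of the convergence theorem}\label{s:main}

For $Z>0$ and $\alpha\ge0$ let
$$g_b(Z,\alpha)=\inf\big\{T(\mu)+bC(\mu)-ZU_0(\mu)\ :\ \mu\in\M_+,\ \|\mu\|\le\alpha\big\},$$
and define on $\M_+$
$$G_\eps=\eps F_\eps=\eps^2T+\eps bC-\eps U,\qquad G(\rho)=\sum_{i=1}^Mg_b\big(Z_i,\rho(\{X_i\})\big).$$

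\begin{theo}\label{th:main}
Assume {\rm(T0)--(T3), (T4$'$)} and {\rm(C0)--(C3)}. Then $G_\eps$ $\Gamma$-converges to $G$ for the weak* convergence on $\M_+$. More precisely, for every $\rho\in\M_+$:
\begin{itemize}
\item[(i)]$\liminf_{\eps\to0}G_\eps(\rho_\eps)\ge G(\rho)$ whenever $\rho_\eps\weak\rho$;
\item[(ii)]there are $\rho_\eps\weak\rho$ with $\|\rho_\eps\|=\|\rho\|$ and $\lim_{\eps\to0}G_\eps(\rho_\eps)=G(\rho)$.
\end{itemize}
\end{theo}

All our hypotheses follow from those of \cite{bbcd25}, so Theorem \ref{th:main} contains \cite[Theorem 3.1]{bbcd25}.

\section{The problem with one nucleus}\label{s:one}

Write $g_i=g_b(Z_i,\cdot)$ and
$$J_i(\mu)=T(\mu)+bC(\mu)-Z_iU_0(\mu),\qquad F_\eps^i(\mu)=\eps T(\mu)+bC(\mu)-\int V_i\,d\mu.$$
Let $S^i_\eps\mu$ be the image of $\mu$ under $x\mapsto X_i+\eps x$. Translation invariance, (T0) and (C0) give
\begin{equation}\label{e:scale}
\eps F_\eps^i(S^i_\eps\mu)=J_i(\mu).
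\end{equation}

\begin{lemm}\label{l:one}
For each $i$:
\begin{itemize}
\item[(a)]$F_\eps^i(\mu)\ge g_i(\|\mu\|)/\eps$ for all $\eps>0$ and $\mu\in\M_+$;
\item[(b)]$g_i$ is finite, nonincreasing and continuous on $[0,+\infty[$;
\item[(c)]the infimum defining $g_i$ can be restricted to compactly supported measures.
\end{itemize}
\end{lemm}

\begin{proof}
(a) This is \eqref{e:scale}, since $S^i_\eps$ is a bijection of $\M_+$ that preserves mass.

(b) The function $g_i$ is nonincreasing by definition, and convex because $J_i$ is. By $J_i(0)=0$, $C\ge0$ and (T3),
$$0\ge g_i(\alpha)\ge\inf_{t\ge0}\big\{t-Z_iK_U\alpha^p(t+1)^q\big\}.$$
As $q<1$, the right-hand side is finite, and it equals $-Z_iK_U\alpha^p$ when $Z_iK_U\alpha^p\le1$. So $g_i$ is finite and continuous at $0$. Convexity gives continuity elsewhere.

(c) If $J_i(\mu)<+\infty$, then $\limsup_nJ_i(\theta_n\mu)\le J_i(\mu)$ by (T2), (C1) and dominated convergence.
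\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

Below, $B_i=\overline B(X_i,\delta)$, where $\delta>0$ is small enough for these closed balls to be pairwise disjoint. Suppose that $\spt\mu_i\subset B_i$ and $\sum_i\|\mu_i\|\le m$. Then
\begin{equation}\label{e:split}
\sum_iF_\eps^i(\mu_i)-K_0\ \le\ F_\eps\Big(\sum_i\mu_i\Big)\ \le\ \sum_iF_\eps^i(\mu_i)+K_0,
\end{equation}
with $K_0$ depending on $\delta$ and $m$, but not on $\eps$ or the $\mu_i$. Indeed, $T$ is additive on these measures by (T1), $C$ is additive up to a bounded error by $M-1$ applications of (C2) and (C3), and $V-V_i$ is bounded on $B_i$.

\begin{lemm}[Lower bound]\label{l:inf}
If $\rho_\eps\weak\rho$, then $\liminf_{\eps\to0}G_\eps(\rho_\eps)\ge G(\rho)$.
\end{lemm}

\begin{proof}
By the uniform boundedness principle, there is $m$ with $\|\rho_\eps\|\le m$ for all small $\eps\le1$. Fix $\lambda>1$ and $\delta$, and take $\theta$ and $K$ from (T4$'$). Together with (C1), this hypothesis yields
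\begin{equation}\label{e:cut}
F_{\eps/\lambda}(\theta\rho_\eps)\le F_\eps(\rho_\eps)+K_1,\qquad K_1=K+m\sup\big((1-\theta)V\big)<+\infty.
\end{equation}
The measure $\theta\rho_\eps$ is the sum of its restrictions to the balls $B_i$, whose masses are at most $\rho_\eps(B_i)$. We apply \eqref{e:split} and Lemma \ref{l:one}(a),(b) with parameter $\eps/\lambda$, and multiply by $\eps$:
$$G_\eps(\rho_\eps)\ge\lambda\sum_ig_i\big(\rho_\eps(B_i)\big)-\eps(K_0+K_1).$$
Since $B_i$ is compact, $\limsup_\eps\rho_\eps(B_i)\le\rho(B_i)$. Hence, by Lemma \ref{l:one}(b),
$$\liminf_{\eps\to0}G_\eps(\rho_\eps)\ge\lambda\sum_ig_i\big(\rho(B_i)\big).$$
The right-hand side tends to $G(\rho)$ as $\lambda\to1$ and $\delta\to0$.
\end{proof}

For the upper bound we use the norm
$$\|\nu\|_*=\sup\Big\{\int\phi\,d\nu\ :\ |\phi|\le1,\ \Lip\phi\le1\Big\}$$
on finite signed measures. For measures of bounded mass, convergence in this norm implies weak* convergence. Every element of $\M_+$ is a $\|\cdot\|_*$-limit of nonnegative $C_c^\infty$ densities with the same mass: move the mass outside a large ball to the origin, and mollify.

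\begin{lemm}[Upper bound]\label{l:sup}
For every $\rho\in\M_+$ there are $\rho_\eps\weak\rho$ with $\|\rho_\eps\|=\|\rho\|$ and $\limsup_{\eps\to0}G_\eps(\rho_\eps)\le G(\rho)$.
\end{lemm}

\begin{proof}
It suffices to show that the finite quantity
$$d_\eps=\inf\Big\{\|\nu-\rho\|_*+\big(G_\eps(\nu)-G(\rho)\big)_+\ :\ \nu\in\M_+,\ \|\nu\|=\|\rho\|\Big\}$$
tends to $0$, for then any $\rho_\eps$ that realizes it up to $\eps$ will do.

Fix $0<t<1$. By Lemma \ref{l:one}(c) there are compactly supported $\mu_i$ with $\|\mu_i\|\le\rho(\{X_i\})$ and $\sum_iJ_i(\mu_i)\le G(\rho)+t$. Put
$$\sigma_\eps=\sum_iS^i_\eps\mu_i,\qquad\sigma=\sum_i\|\mu_i\|\,\delta_{X_i}.$$
Then $\sigma\le\rho$, $\|\sigma_\eps\|=\|\sigma\|$ and $\|\sigma_\eps-\sigma\|_*\to0$. For small $\eps$ the measure $S^i_\eps\mu_i$ is supported in $B_i$, so \eqref{e:split} and \eqref{e:scale} give
$$G_\eps(\sigma_\eps)\le G(\rho)+t+\eps K_0.$$
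Choose a nonnegative $\tau\in C_c^\infty(\R^3)$ that has the same mass as $\rho-(1-t)\sigma\in\M_+$ and lies within $\|\cdot\|_*$-distance $t$ of it. The measure $\nu_\eps=(1-t)\sigma_\eps+\tau$ satisfies $\|\nu_\eps\|=\|\rho\|$ and $\|\nu_\eps-\rho\|_*\le\|\sigma_\eps-\sigma\|_*+t$. By convexity,
$$G_\eps(\nu_\eps)\le(1-t)\,G_\eps(\sigma_\eps)+t\,G_\eps(\tau/t).$$
The last term tends to $0$ with $\eps$, since $T$, $C$ and $U$ are finite at the fixed density $\tau/t$. Therefore
$$\limsup_{\eps\to0}d_\eps\le t+\big((1-t)(G(\rho)+t)-G(\rho)\big)_+\le t\,\big(2+|G(\rho)|\big),$$
and $t$ is arbitrary.
\end{proof}

Lemma \ref{l:inf} is part (i) of Theorem \ref{th:main}, and the two lemmas together give part (ii). \qed

\begin{rema}
Hypothesis (T2) was used only in Lemma \ref{l:one}(c), and it can be dropped. Let $J_i(\mu)<+\infty$ and $\lambda>1$. Take $\theta$ from (T4$'$) with $m>\|\mu\|$, and define $\tilde\mu$ by
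$$S^i_{\eps/\lambda}\tilde\mu=1_{B_i}\theta\,S^i_\eps\mu.$$
This measure has compact support, and $\|\tilde\mu\|\le\|\mu\|$. By (T1), restricting $\theta S^i_\eps\mu$ to $B_i$ does not increase $T$. So the argument for \eqref{e:cut} applies with $1_{B_i}\theta$ and $V_i$ in place of $\theta$ and $V$. By \eqref{e:scale} it gives $\lambda J_i(\tilde\mu)\le J_i(\mu)+O(\eps)$. Letting $\eps\to0$ and then $\lambda\to1$ proves (c).
\end{rema}

\end{document}
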